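\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1\ }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Trading Unlabeled Data for Labels in\\ Active Testing of Linear Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An active tester sees a pool of unlabeled examples and may request labels only inside that pool. Balcan, Blais, Blum and Yang showed that, for a polynomial pool and constant distance $\eps$, testing linear threshold functions over the Gaussian distribution on $\R^n$ takes between $\tilde\Omega(n^{1/3})$ and $O(\sqrt{n\log n})$ labels.

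We determine the label complexity as a joint function of $n$, $\eps$ and the pool size $u$. Let $N=n/\ln u$. For all pool sizes from $\mathrm{poly}(n/\eps)$ to $\exp(n/\mathrm{polylog}(1/\eps))$, it is
\[
\min\Big\{\frac{\sqrt N}{\eps^2}+\frac1{\eps^4},\ \ \frac N{\eps^2},\ \ n+\frac{N^{3/4}}{\eps}\Big\}
\]
up to powers of $\log(1/\eps)$, and up to constant factors when $\eps\ge N^{-1/4}$. Once $\ln u$ exceeds a constant times $n\log(1/\eps)$, we show that $O(\eps^{-1}\log^2(1/\eps))$ labels suffice. This also gives a nearly optimal tester in the standard query model. All lower bounds hold for adaptive testers that inspect the entire pool in advance.
\end{abstract}

\section{Introduction}

A property tester can tell a learner, at little cost, whether a hypothesis class is worth trying. Classical testers query the target function at points of their own design, which is seldom possible with real data. Balcan, Blais, Blum and Yang~\cite{BBBY} therefore introduced \emph{active testing}, where the algorithm draws a pool of unlabeled examples and pays only for the labels it requests from that pool.

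Their central example is the class of linear threshold functions (LTFs) over the Gaussian distribution on $\R^n$. For constant $\eps$ and a polynomial pool, they proved that $O(\sqrt{n\log n})$ labels suffice and that $\Omega((n/\log n)^{1/3})$ are necessary. With arbitrary queries, which correspond to an infinite pool, $\mathrm{poly}(1/\eps)$ labels suffice~\cite{MORS}. Unlabeled data can therefore stand in for labels. In this paper we find the rate of exchange, including its dependence on the accuracy.

\subsection{Our Results}

We write $u$ for the pool size and $N=n/\ln u$. From here on, $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ hide powers of $\log(1/\eps)$ only.

\myparagraph{The trade-off.}
Theorem~\ref{thm:main} proves the formula in the abstract. As $\eps$ decreases, the label complexity passes through as many as five regimes. For $N\le\sqrt n$ they are as follows.
\begin{center}
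\begin{tabular}{l|ccccc}
$1/\eps$ up to & $N^{1/4}$ & $N^{1/2}$ & $(n/N)^{1/2}$ & $n/N^{3/4}$ & beyond\\ \hline
labels & $\sqrt N/\eps^2$ & $1/\eps^4$ & $N/\eps^2$ & $n$ & $N^{3/4}/\eps$
\end{tabular}
\end{center}
For polynomial pools the middle regimes collapse. The answer is then $\Theta(\sqrt{n/\log n}/\eps^2)$ down to $\eps\approx(\log n/n)^{1/4}$, and $\tilde\Theta(n^{3/4}/\eps)$ below that.

\myparagraph{Very large pools and arbitrary queries.}
Theorem~\ref{thm:large} shows that $\tilde\Theta(1/\eps)$ labels are necessary and sufficient when $\ln u\ge Cn\log(1/\eps)$, and also in the standard query model. The tester uses binary search to turn the Boolean function into a real-valued one, which it then tests for linearity.

\myparagraph{Lower bounds against adaptive testers.}
Any $o(N)$ points of the pool are nearly orthogonal, but larger sets can be nearly dependent. Four of the five regimes need lower bounds above $N$, where an adaptive tester can seek out such dependencies. We compare three noise levels transcript by transcript, which reduces indistinguishability to a matrix inequality. To prove the inequality, we simulate each label by Gaussian measurements of increasing precision. We then show that the precisely measured queries lie in a sparse random set, whatever the tester does.

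\subsection{Related Work}

{\bf Testing LTFs.}
Matulef, O'Donnell, Rubinfeld and Servedio~\cite{MORS} characterized LTFs by their degree-one Hermite weight and obtained an $O(\eps^{-12})$-query tester. Mossel and Neeman~\cite{MN} gave another tester based on noise stability. We know of no earlier bound that is nearly linear in $1/\eps$. Harms~\cite{Harms} tests LTFs over any rotation-invariant distribution from about $\sqrt n/\eps^7$ random examples. Chen et al.~\cite{CDHNSY} study relative error, and estimate the Hermite weight from positive examples at a cost of about $\sqrt n/\eps^2+1/\eps^4$. Chen, Ferreira Pinto, Harms and Servedio~\cite{CFHS} study distribution-robust testers. They measure margins by applying $\Phi^{-1}$ to local averages, and prove a passive lower bound from LTFs with Gaussian noise inside the threshold. We use both devices. Revealing real-valued scores to the tester and bounding singular values of subsets of the pool are ideas from~\cite{BBBY}.

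\medskip\noindent
{\bf Active learning.}
Diakonikolas, Kane and Ma~\cite{DKM} proved that \emph{learning} a Gaussian LTF takes roughly $N/\eps$ labels or more, because minority examples are hard to find in a pool. Section~\ref{sec:biased} uses their counting argument. One of our testers uses the margin-based learning of Balcan, Broder and Zhang~\cite{BBZ}. Sharma~\cite{Sharma} studies when pools can replace membership queries in learning.

\section{The Active Testing Model}

Let $\gamma=\calN(0,I_n)$. An \emph{LTF} is a function $\one[\ip{w,x}\ge t]$ with $\|w\|=1$, or a constant function. A measurable $f:\R^n\to\{0,1\}$ is \emph{$\eps$-far} if $\gamma(f\ne h)\ge\eps$ for every LTF $h$.

\begin{definition}[\cite{BBBY}]
A \emph{$u$-sample, $q$-query $\eps$-tester} draws a pool of $u$ independent points from $\gamma$ and adaptively queries $f$ on at most $q$ of them. It accepts every LTF, and rejects every $\eps$-far function, with probability at least $2/3$. We write $Q(n,\eps,u)$ for the least possible $q$.
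\end{definition}

Throughout,
\[
\ell=\ln(1/\eps),\qquad L=\ln u,\qquad N=n/L.
\]
The letters $C,c$ denote positive absolute constants that may change from line to line. In the theorems, $C_0$ is chosen large and then $\eps_0$ small. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\varphi_\Sigma$ for the density of $\calN(0,\Sigma)$.

The noise operator $T_\rho F(x)=\E_{g\sim\gamma}F(\rho x+\sqrt{1-\rho^2}g)$ multiplies the degree-$j$ Hermite part of $F$ by $\rho^j$. Hypercontractivity states that $\|T_\rho F\|_b\le\|F\|_a$ when $\rho^2\le(a-1)/(b-1)\le1$; see~\cite{OD}. For $F$ with values in $[0,1]$, the Neyman--Pearson lemma gives
\begin{equation}\label{eq:np}
\E F(v+g)\le\Phi\big(\Phi^{-1}(\E F(g))+\|v\|\big).
\end{equation}
Hence $T_\rho F$ and $\Phi^{-1}\circ T_\rho F$ (when finite) are $2\rho$-Lipschitz for $0<\rho\le1/2$.

Our testers use the pool only through rejection sampling. Call a distribution $\nu$ \emph{reachable} if $\chi(\nu):=\E_\gamma(d\nu/d\gamma)^2\le u^{1/4}$.

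\begin{lemma}\label{lem:sample}
An algorithm that adaptively draws at most $u^{1/5}$ points from reachable distributions can be simulated from a pool of size $u$, with total variation error $O(u^{-1/20})$.
\end{lemma}
\begin{proof}
Use a fresh block of $\lfloor u^{4/5}\rfloor$ pool points for each draw. With $R=d\nu/d\gamma$, keep $x$ with probability $\min\{1,R(x)/\sqrt u\}$ and return the first point kept. Since $\E(R-\sqrt u)_+\le\chi(\nu)/\sqrt u$, its law is within $u^{-1/4}$ of $\nu$. No point is kept with probability at most $\exp(-cu^{3/10})$.
\end{proof}

All our testers make at most $u^{1/5}$ draws. For $0\le\rho<1$, direct integration gives
\begin{equation}\label{eq:chi}
\chi\big(\calN(v,(1-\rho^2)I)\big)=(1-\rho^4)^{-n/2}\exp\big(\|v\|^2/(1+\rho^2)\big).
\end{equation}
For $N\ge1$, this distribution is thus reachable if $\|v\|^2\le L/8$ and $\rho^2\le1/(8N)$.

Every tester begins by estimating $\E f$ and $1-\E f$ from $O(1/\eps)$ labels, and accepts if either estimate is below $\eps/2$. Otherwise we may assume that both quantities are at least $\eps/4$ and are known within a factor $1.1$. We then run the main test on each of $f$ and $1-f$ whose estimated mean is at most $0.6$, and accept if all runs accept. So we may assume
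\[
p:=\E f=\Phi(-t)\in[\eps/4,2/3],\qquad -\tfrac12\le t\le2\sqrt\ell.
\]
It suffices to succeed with probability $0.9$, and soundness is needed only when $p\le1/2$. Parameters that depend on $p$ are set from its rough estimate, which affects only constants. A tester rejects if it needs an unreachable distribution or exceeds a large multiple of its stated label bound.

\section{Testing Linear Threshold Functions}

\begin{theorem}\label{thm:main}
There are constants $C_0,\eps_0>0$ such that, whenever $\eps\le\eps_0$ and $(n/\eps)^{C_0}\le u\le\exp(n/\ell^{C_0})$,
\[
Q(n,\eps,u)=\tilde\Theta\Big(\min\Big\{\frac{\sqrt N}{\eps^2}+\frac1{\eps^4},\ \ \frac N{\eps^2},\ \ n+\frac{N^{3/4}}{\eps}\Big\}\Big).
\]
If moreover $\eps\ge N^{-1/4}$, then $Q(n,\eps,u)=\Theta(\sqrt N/\eps^2)$.
\end{theorem}

This section proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Both assume the hypotheses of the theorem, so $N\ge\ell^{C_0}$. Put
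\[
\mu=\E[x\mid f(x)=1],\qquad \eta=\eps/p,\qquad r=\ln(e/p),\qquad\lambda=\varphi(t)/p=\Theta(\sqrt r).
\]
We start from a quantitative form of the characterization in~\cite{MORS}; compare~\cite{Eldan,CDHNSY}.

\begin{lemma}\label{lem:deficit}
We have $\|\mu\|\le\lambda$, with equality for LTFs. If $f$ is $\eps$-far, then $\|\mu\|\le\lambda-\eta^2/(16\lambda)$.
\end{lemma}
\begin{proof}
Write $\mu=\|\mu\|w$ with $\|w\|=1$, and let $h=\one[\ip{w,x}\ge t]$. Since $\E h=\E f$,
\[
p(\lambda-\|\mu\|)=\E\big[(h-f)(\ip{w,x}-t)\big]=\E\big[|h-f|\,|\ip{w,x}-t|\big].
\]
This is nonnegative, and zero for LTFs. If $f$ is $\eps$-far, the set $\{h=1,f=0\}$ has measure at least $\eps/2$. The density of $\ip{w,x}$ on $[t,\infty)$ is at most $2\varphi(t)$, so the right side is at least $(\eps/2)^2/(4\varphi(t))$.
\end{proof}

\subsection{Drifting Toward the Positive Examples}

The sum of a few positive examples is only weakly aligned with $\mu$. Still, shifting the queries along this sum raises the rate of positive labels, and it does so most for an LTF. Below, $K$ is a large constant, on which the constants $C,c$ do not depend.

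\begin{quote}
{\sc Drift Tester}$(f,\eps)$\\
Parameters: $k=\lceil K(\sqrt N/\eta^2+r^3/\eta^4)\rceil$, \ $\rho^2=K^{-1}\min\{1/N,1/(kr^2)\}$, \ $\beta=\rho\sqrt k$, \ $\alpha=\beta\eta^2/(K^{1/4}\sqrt r)$.
\begin{enumerate}
\item Query points from $\gamma$ until $k$ positive examples $X_1,\dots,X_k$ are found. Let $Z=k^{-1/2}\sum_iX_i$.
\item Estimate $p$ and $p'=T_\rho f(Z)$, each from $O(1/(p\alpha^2))$ labels.
\item {\bf Accept} iff the estimates satisfy $\Phi^{-1}(p')\ge\beta\lambda-t-\alpha$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:drift}
For any $k$, we have $\E\|Z\|^2\le C(n+kr)$. With the parameters above, $\Psi=\Phi^{-1}(T_\rho f(Z))$ satisfies
\[
\Var\,\Psi\le Cr\rho^2,\qquad\E\Psi\le\beta\|\mu\|-t+Cr\rho.
\]
If $f$ is an LTF, then also $\E\Psi\ge\beta\lambda-t-Cr\rho$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ltf}.
\end{proof}

\begin{proposition}\label{prop:drift}
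The {\sc Drift Tester} is correct and uses $O\big(r^3(p\sqrt N/\eps^2+p^3/\eps^4)\big)$ labels. In particular, it uses $O(\sqrt N/\eps^2+1/\eps^4)$ labels.
\end{proposition}
\begin{proof}
We have $\E\|\rho Z\|^2\le CL/K$, so $\calN(\rho Z,(1-\rho^2)I)$ is reachable with probability $0.99$. Also $r\rho=r\beta/\sqrt k\le K^{-1/4}\alpha$, whereas $\beta\eta^2/(16\lambda)\ge cK^{1/4}\alpha$. Apply the two lemmas and Chebyshev's inequality. With probability $0.99$, we get $\Psi\ge\beta\lambda-t-\alpha/2$ for an LTF and $\Psi\le\beta\lambda-t-2\alpha$ for an $\eps$-far function.

Both $t$ and $\lambda$ are $C$-Lipschitz functions of $\ln p$. Near the threshold of Step 3, $\Phi$ is of order $p$ and $\ln\Phi$ has slope at least $c$. Multiplicative Chernoff bounds therefore show that Step 2 separates the two cases.

The expected number of labels is $O\big(k/p+r/(p\beta^2\eta^4)\big)$, and $\beta^{-2}=K\max\{N/k,r^2\}$. This gives the first bound. The second follows from $r^3p\le C$.
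\end{proof}

\subsection{Measuring the Margin of a Point}

The second tester never learns the vector $v=p\mu$, but it evaluates $M(x)=\ip{v,x}-t\varphi(t)$ at individual points.

\begin{proposition}\label{prop:margin}
$Q(n,\eps,u)=O(N\ell^3/\eps^2)$.
\end{proposition}
\begin{proof}
Let $J=\lceil6\ell\rceil$ and $\rho=1/(4\sqrt N)$. Bernstein's inequality gives $|P'(0)|\le(J/\rho)\max_{[-\rho,\rho]}|P|$ for polynomials of degree at most $J$. By duality, there is a finitely supported signed measure $\omega$ on $[-\rho,\rho]$, of total variation at most $J/\rho$, with $\int P\,d\omega=P'(0)$ for all such $P$. The Hermite expansion shows that $R(x)=\int T_af(x)\,d\omega(a)$ satisfies
\[
\|R-\ip{v,\cdot}\|_2\le J\rho^J\le\eps^4.
\]
If $\|x\|^2\le2n$, then $R(x)$ is the mean of a variable that is bounded by $J/\rho$ and costs one label from a reachable distribution. Since $t\varphi(t)$ has derivative $t^2-1$ with respect to $p$, we can find it to within $c\eps$ from $O(\ell^2/\eps^2)$ labels. Hence, for all $x$ outside a set of measure $\eps^2$ and all $\delta\ge10^{-5}\eps$, we can estimate $M(x)$ to within $\delta$ from $O(N\ell^3/\delta^2)$ labels, with failure probability $\eps^2$.

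Draw $\lceil10/\eps\rceil$ labeled examples. For each positive example $x$, estimate $M(x)$ to within $\delta=1,\frac12,\frac14,\dots$ while $\delta\ge10^{-5}\eps$. \emph{Clear} $x$ and stop as soon as an estimate exceeds the current $\delta$. Accept iff all positive examples are cleared.

For an LTF, $M(x)=\varphi(t)(\ip{w,x}-t)$, so $\Pr[f=1,\,M\le\delta]\le2\delta$. All positive examples are therefore cleared with probability $0.99$. An example reaches stage $\delta$ with probability $O(\delta)$, so the expected cost is $O(\eps^{-1}\sum_\delta N\ell^3/\delta)=O(N\ell^3/\eps^2)$.

Now let $f$ be $\eps$-far with $p\le1/2$. Then $t\ge0$ and $\|v\|\le\varphi(t)$, so $\Pr[M>0]\le p$. As $\one[M>0]$ is an LTF up to a null set, it follows that $\Pr[f=1,\,M\le0]\ge\eps/2$. Such an example is drawn with probability $0.99$, and it is never cleared.
\end{proof}

\subsection{Testing by Learning}

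\begin{proposition}\label{prop:learn}
There is a tester that uses $O(N/p+n\ln^3(n/\eps)+1/\eps)$ labels.
\end{proposition}
\begin{proof}
It suffices to learn an LTF $f$ by an LTF with error $\eps^2$, and then check the hypothesis on $\lceil10/\eps\rceil$ fresh examples. We reject if any step fails.

Let $v$ be the average of $\lceil KN\rceil$ positive examples. By Lemma~\ref{lem:drift}, $\E\|v\|^2\le C(L/K+\ell)$. Also $\ip{w,v}-t$ is nonnegative with mean $\lambda-t\le C$. So with probability $0.98$, the distribution $\calN(v,I)$ is reachable and $f(v+\cdot)$ is an LTF with threshold in $[-C,0]$.

We learn this translated function as in~\cite{BBZ}. Put $\Lambda=\ln(n/\eps)$. By the VC bound, with probability $1-\eps/n$ every LTF consistent with $Cn\Lambda/\delta$ random examples has error at most $\delta/2$, for $\delta\ge(\eps/n)^3$. We first reach a small constant error in this way. Suppose the current hypothesis has error at most $\delta$. Comparing means and degree-one Hermite parts shows that its threshold and unit normal are within $C\delta\sqrt\Lambda$ of the true ones. On a fresh sample of the above size, the two margins then differ by at most $C\delta\Lambda$ at every point, with probability $1-\eps/n$. So only the points with hypothesis margin below $C\delta\Lambda$ need to be queried, and there are $O(n\Lambda^2)$ of them in expectation. A consistent LTF halves the error bound.

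After $O(\Lambda)$ rounds the error is $(\eps/n)^3$. Since $\|v\|\le\sqrt n$, the same parameter bounds give error at most $\eps^2$ after translating back.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
The first two terms of the minimum are Propositions~\ref{prop:drift} and~\ref{prop:margin}. For $\eps\ge N^{-1/4}$, the first is $O(\sqrt N/\eps^2)$. For the third term we may assume $n\le\eps^{-4}$, since otherwise the first is at most $2n$. Use Proposition~\ref{prop:drift} if $p\le\eps N^{1/4}$ and Proposition~\ref{prop:learn} otherwise. In both cases the cost is $O(\ell^3(n+N^{3/4}/\eps))$.
\end{proof}

\section{Testing with Very Large Pools}

\begin{theorem}\label{thm:large}
If $\eps\le\eps_0$ and $\ln u\ge C_0n\ell$, then $c/\eps\le Q(n,\eps,u)\le C\ell^2/\eps$. The same bounds hold in the standard query model, for every $n$.
\end{theorem}

Put $\delta=\eps^4$ and $B=1000\sqrt\ell$. A \emph{probe} at $x$ is the label of a draw from $\calN(x,\delta^4I)$. By~\eqref{eq:chi}, this distribution is reachable for $\|x\|^2\le Cn\ell$. Outside that ball, probes return $0$ by convention.

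Draw a direction $e\sim\gamma$, and replace it by $-e$ if a probe at $Be$ returns $0$. Let $\sigma(x)\in[-B,B]$ be the result of a binary search, to resolution $\delta/2$, for the number $\sigma$ at which probes at $x-\sigma e$ change from $1$ to $0$. This is a random variable that costs $O(\ell)$ labels. For an LTF it is nearly affine in $x$. We test this property and then self-correct, in the tradition of~\cite{BLR} and its real-valued versions~\cite{FY,ABFKY}.

\begin{quote}
{\sc Crossing Tester}$(f,\eps)$\\
Parameters: $a=1/\ell$, \ $b=\sqrt{1-a^2}$.
\begin{enumerate}
\item Repeat $10^4$ times: draw $y,y'\sim\gamma$, and reject if $|\sigma(y)+\sigma(y')-2\sigma(\frac{y+y'}2)|>4\delta$.
\item Draw $x_0\sim\gamma$ and compute $\sigma_0=\sigma(x_0)$.
\item Draw $\lceil10/\eps\rceil$ labeled examples. For each example $x$, let $\tilde\psi(x)$ be the median of $O(\ell)$ independent copies of
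\[
\Delta_x=\big(\sigma(ax+by)-\sigma(ax_0+by)\big)/a,\qquad y\sim\gamma.
\]
\item {\bf Accept} iff $(2f(x)-1)(\tilde\psi(x)+\sigma_0)>\eps^2$ for all these examples.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:affine}
Fix $f$ and $e$, and suppose a round of Step 1 rejects with probability at most $10^{-3}$. With probability $1-\eps$ over $x_0$, there is an affine function $A$ such that
$\Pr[|\Delta_x-A(x)|<\eps^2]\ge0.98$ for all $x$ outside a set of measure $\eps^2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The tester uses $O(\ell^2/\eps)$ labels. Let $f$ be an LTF. With probability $0.98$ we have $0.01\le\ip{w,e}\le3$ and $\|e\|^2\le Cn$. Then, with probability $1-O(\eps)$, all probes lie in the allowed ball and every evaluation of $\sigma$ is within $\delta$ of the affine function $\sigma^*(x)=(\ip{w,x}-t)/\ip{w,e}$. So Step 1 passes, and $\tilde\psi(x)+\sigma_0$ is within $3\ell\delta$ of $\sigma^*(x)$. With probability $1-O(\eps)$ every example has $|\sigma^*(x)|>2\eps^2$, and the tester accepts.

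Let $f$ be $\eps$-far. If the hypothesis of Lemma~\ref{lem:affine} fails, Step 1 rejects with probability $0.99$. Otherwise $|\tilde\psi(x)-A(x)|<\eps^2$ for all examples, with probability $1-O(\eps)$. With probability $0.99$, some example has $f(x)\ne\one[A(x)+\sigma_0\ge0]$, and Step 4 rejects.

For the lower bound, use the random functions in the proof of Lemma~\ref{lem:random} below, with $\pi\equiv2\eps$. Any $q$ queries return only zeros with probability at least $1-2\eps q$, and the zero function must be accepted.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{A General Comparison Lemma}

\begin{lemma}\label{lem:random}
Let $\pi:\R^n\to[0,1]$ be continuous, with $\E\min\{\pi,1-\pi\}\ge2\eps$. If each pool point $x$ is independently labeled $1$ with probability $\pi(x)$, then an $\eps$-tester rejects with probability at least $2/3$.
\end{lemma}
\begin{proof}
Label the cells of a fine grid independently, using the value of $\pi$ at their centers. As the mesh tends to $0$, the law of the labeled pool converges to the stated one in total variation. The distance to any fixed LTF has mean at least $2\eps-o(1)$ and variance $o(1)$. LTFs have a finite $\eps/2$-net, so the function is $\eps$-far with probability $1-o(1)$.
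\end{proof}

Write $\bar x=x/\sqrt n$, and fix $0\le t\le2\sqrt\ell$. In \emph{experiment $\calE_\theta$}, we draw $w\sim\gamma$ and give each pool point the \emph{score}
\[
z(x)=\ip{w,\bar x}+\sqrt\theta\,g_x
\]
and the label $\one[z(x)\ge t]$. The $g_x$ are independent standard normals. In $\calE_0$ the labels come from an LTF. With probability $0.99$ we have $|\|w\|/\sqrt n-1|\le1/\ell$. For $\theta\le1/\ell$, the slab $t\le\ip{w,\bar x}\le t+\sqrt\theta$ then has measure at least $c\sqrt\theta\varphi(t)$, and both labels have constant probability there. So Lemma~\ref{lem:random} applies to $\calE_{2s}$ when
\begin{equation}\label{eq:far}
2s\le1/\ell\qquad\text{and}\qquad\sqrt s\,\varphi(t)=C_1\eps,
\end{equation}
where $C_1$ is a large constant.

For a subset $S$ of the pool, let $G_S$ be the Gram matrix of $\{\bar x:x\in S\}$.

\begin{lemma}\label{lem:pool}
With probability $0.99$, the following hold for every subset $S$ of the pool of size $m\le n/144$.
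\begin{enumerate}
\item[(a)] If $m\le N$, then $\|G_S-I\|\le C\sqrt{m/N}$.
\item[(b)] At most $64m/N$ eigenvalues of $G_S$ are below $1/4$. Those above $4$ sum to at most $29m/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_j$ be the singular values of the matrix with rows $\bar x$, $x\in S$, and put
\[
F=\Big(\sum_j\big(|\sigma_j-1|-3\sqrt{m/n}\big)_+^2\Big)^{1/2}.
\]
By~\cite[Cor.~5.35]{Ver}, $\max_j|\sigma_j-1|\le(\sqrt m+y)/\sqrt n$ with probability at least $1-2e^{-y^2/2}$. So $F$ has median $0$. By Mirsky's inequality, $F$ is an $n^{-1/2}$-Lipschitz function of the Gaussian entries. Gaussian concentration gives $\Pr[F^2>4m/N]\le u^{-2m}$. Take a union bound over $S$. Both claims follow from $F^2\le4m/N$ and $3\sqrt{m/n}\le1/4$.
\end{proof}

If a $q$-query tester exists, then for some such pool and some fixing of its coins, its acceptance probabilities in $\calE_0$ and $\calE_{2s}$ differ by at least $0.3$. \emph{We therefore fix such a pool and a deterministic tester making $q$ distinct queries, and show that its two views are within total variation distance $1/4$.} We write $G$ for the Gram matrix of its queries.

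Our tool is a finite-difference form of the classical identity between Fisher information and the expected curvature of the log-likelihood. It treats one transcript at a time, so the covariance may depend on the data.

\begin{lemma}\label{lem:mid}
For $j=0,1,2$, let $P_j$ be a distribution on transcripts $\omega$ with density $c(\omega)\varphi_{\Sigma+(j-1)\Delta}(m)$. The symmetric matrices $\Sigma,\Delta$ and the vector $m$ may be arbitrary functions of $\omega$. Suppose that, with $P_1$-probability at least $0.999$,
\[
\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|\le\tfrac12\qquad\text{and}\qquad\|\Sigma^{-1/2}\Delta\Sigma^{-1}m\|^2\le0.001.
\]
Then $P_0$ and $P_2$ are within total variation distance $0.1$.
\end{lemma}
\begin{proof}
Put $H=\Sigma^{-1/2}\Delta\Sigma^{-1/2}$ and $y=\Sigma^{-1/2}m$. On the stated event,
\[
\frac{P_0P_2}{P_1^2}=\det(I-H^2)^{-1/2}\exp\big(-y^TH^2(I-H^2)^{-1}y\big)\ge\exp\big(-\tfrac43\|Hy\|^2\big).
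\]
Hence $\int\sqrt{P_0P_2}\ge0.998$, and the distance is at most $\sqrt{1-0.998^2}$.
\end{proof}

We also use a simple fact. Suppose at most $k$ coordinates of a centered Gaussian vector are read adaptively, giving values $m$ with covariance submatrix $\Sigma$. Then $m^T\Sigma^{-1}m$ is the sum of the squared standardized prediction errors, each of which is standard normal given the past. So
\begin{equation}\label{eq:innov}
\E[m^T\Sigma^{-1}m]\le k.
\end{equation}

\subsection{Application: Nearly Orthogonal Queries}

\begin{proposition}\label{prop:lb1}
$Q(n,\eps,u)\ge c\min\{N,\sqrt N/\eps^2\}$.
\end{proposition}
\begin{proof}
Take $t=0$, so that $s=\Theta(\eps^2)$ in~\eqref{eq:far}. In $\calE_\theta$, reveal the rescaled scores $z/\sqrt{1+\theta}$. For $\theta=0$ and $\theta=2s$ their covariances are $\Sigma\mp\Delta$, where $\Delta=\frac s{1+2s}(I-G)$ and $\Sigma=G+\Delta$. The matrix $\Sigma$ arises in the same way from an intermediate $\theta$. For $q\le cN$, Lemma~\ref{lem:pool}(a) gives $\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|\le Cs\sqrt{q/N}$. By~\eqref{eq:innov}, Lemma~\ref{lem:mid} applies when $s^2q^2/N\le c$.
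\end{proof}

\subsection{Application: Biased LTFs}\label{sec:biased}

\begin{proposition}\label{prop:lb2}
If $\eps\le N^{-1/4}$, then $Q(n,\eps,u)\ge cN^{3/4}/(\ell^5\eps)$.
\end{proposition}
\begin{proof}
Put $\delta=\ell^{-1/2}$, $\kappa=\ell^{-2}$, $k=\lfloor N/\ell^3\rfloor$ and $s=\kappa^2/\sqrt N$. Then $\|G_S-I\|\le1/\ell$ for $|S|\le k$. Choose $t\ge0$ to satisfy~\eqref{eq:far}. If this is impossible, then $\eps\ge cN^{-1/4}\ell^{-2}$ and Proposition~\ref{prop:lb1} suffices. Let $q\le ck/\varphi(t)$. This has the order claimed and is at most $\eps^{-4}$.

\emph{Few queries have a high score.} We follow~\cite{DKM}. Suppose that in $\calE_0$ at least $k$ queries have score at least $t-2\delta$. The positions and labels of the first $k$ such queries determine which pool points they are, because all other labels are $0$. For a fixed set of $k$ points, the sum of the scores has variance at most $k(1+1/\ell)$. So all $k$ scores are high with probability at most
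\[
\exp\Big(-\frac{k(t-2\delta)_+^2}{2(1+1/\ell)}\Big)\le(C\varphi(t))^k.
\]
The event therefore has probability at most $\binom qk(2C\varphi(t))^k\le0.01$.

\emph{A lazy oracle.} Write $w=\sqrt{1-\kappa^2}\,w_0+\kappa w_1$ with independent $w_0,w_1\sim\gamma$. Let $\xi(x)=\kappa\ip{w_1,\bar x}+\sqrt\theta g_x$ be the part of the score not determined by $w_0$. The oracle knows $w_0$ and keeps a set $S$ of \emph{opened} queries, whose scores it has read. On a query $x$, it computes the conditional mean $\hat z$ of $z(x)$ given $(w_0,\xi_S)$, always using the formula for $\calE_0$. If $\hat z<t-\delta$, it answers $0$. Otherwise it opens $x$ and answers truthfully. It aborts when $|S|=k$.

The transcript $(w_0,\xi_S)$ fits Lemma~\ref{lem:mid}, with $\Sigma=\kappa^2G_S+sI$ and $\Delta=sI$. Here $\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|\le2/\sqrt N$. By~\eqref{eq:innov} and $k\le N/\ell^3$, its laws in $\calE_0$ and $\calE_{2s}$ are within $0.1$.

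\emph{The lazy oracle is accurate.} Given the transcript so far, $z(x)$ is Gaussian with variance at most $2\kappa^2$. In $\calE_0$ its mean is $\hat z$. Its covariance vector $b$ with $\xi_S$ has norm at most $\kappa^2$. So in $\calE_{2s}$ its mean differs from $\hat z$ by
\[
\big|b^T\big[(\kappa^2G_S+2sI)^{-1}-(\kappa^2G_S)^{-1}\big]\xi_S\big|\le8\|\xi_S\|/\sqrt N.
\]
By~\eqref{eq:innov}, with probability $0.99$ this is at most $\kappa$ throughout. Hence, in either experiment, $|z(x)-\hat z|\le\delta$ for all queries except with probability $0.01+2qe^{-c\ell^3}\le0.02$. On that event all answers are correct, and every opened query has score at least $t-2\delta$. By the first step, aborting adds only $0.01$ to the failure probability in $\calE_0$. The two true views are thus within $0.1+0.03+0.02<1/4$.
\end{proof}

\subsection{Application: Beyond Near-Orthogonality}\label{sec:beyond}

\begin{proposition}\label{prop:lb3}
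$Q(n,\eps,u)\ge\min\{n/144,\ \ell^{-33}/\eps^4,\ \ell^{-33}N/\eps^2\}$.
\end{proposition}

Let $q$ be at most this minimum. Take $t=0$ and $s=\Theta(\eps^2)$ as in~\eqref{eq:far}. We can no longer show the scores to the tester, since one nearly exact linear relation among its queries would expose the noise.

\myparagraph{Labels from Gaussian measurements.}
To answer a query with score $z$, observe $o_h=z+2^{-h}\xi_h$ for $h=0,1,\dots$, where the $\xi_h$ are fresh standard normals. Stop at the first $h$ with $|o_h|\ge(\ell+h)2^{-h}$, and answer $\one[o_h>0]$. This stops almost surely. The tester sees only the answer, while the transcript contains the whole \emph{record} $(o_0,\dots,o_h)$.

Put $\zeta=e^{-\ell^2/8}$. The measurement is \emph{clean} if $|\xi_h|<\ell+h$ for all $h$, which fails with probability at most $\zeta^3$. A clean measurement gives the correct label. So using measurements changes the tester's view by at most $q\zeta^3$.

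As a function of $z$, the likelihood of a record is proportional to $\varphi_\tau(m-z)$, where $\tau=(\sum_{j\le h}4^j)^{-1}$ and $m=\tau\sum_{j\le h}4^jo_j$. For a clean measurement, $|m-z|\le2(\ell+h)2^{-h}$. If $h\ge1$, it did not stop at $h-1$, so also $|z|\le4(\ell+h)2^{-h}$. Thus clean measurements satisfy
\begin{equation}\label{eq:clean}
|m-z|\le C\ell(\sqrt\tau+\eps^2),\qquad\text{and}\qquad|z|\le C\ell(\sqrt\tau+\eps^2)\ \text{ if }\tau<1.
\end{equation}

Write $D_\tau$ for the diagonal matrix with entries $\tau_1,\dots,\tau_q$. In $\calE_\theta$, the transcript has density $c(\omega)\varphi_{G+\theta I+D_\tau}(m)$ with $c(\omega)$ independent of $\theta$. This fits Lemma~\ref{lem:mid} with
\[
V=G+sI,\qquad\Sigma=V+D_\tau,\qquad\Delta=sI.
\]

\myparagraph{Reference noise levels.}
For $z\sim\calN(0,V)$, let $v_i(\tau)\in[s,2]$ be the variance of $z_i$ given observations of the \emph{other} coordinates $z_j$ with independent Gaussian noise of variances $\tau_j$. Then
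\begin{equation}\label{eq:cavity}
[(V+D_\tau)^{-1}]_{ii}=1/(v_i(\tau)+\tau_i).
\end{equation}
Put $A=\ell^5$. The map $d\mapsto v(d)/A$ is monotone on $[s/A,2/A]^q$. By the Knaster--Tarski theorem it has a largest fixed point $d$, which dominates every $d'$ in this box with $d'\le v(d')/A$. The vector $d$ depends only on the points queried. By~\eqref{eq:cavity}, the matrix
\[
P=D_d^{1/2}(V+D_d)^{-1}D_d^{1/2}
\]
satisfies $0\preceq P\preceq I$ and $P_{ii}=1/(A+1)$ for all $i$. This choice is in the spirit of leverage-score reweighting~\cite{CLMMPS}.

A small $d_i$ means that the other queries locate the $i$th score precisely. The first lemma says that this is expensive to arrange. The second says that the actual measurements are, jointly, not much more precise than $d$. Both are proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:weights}
For any $q\le n/144$ points of the pool, $\sum_id_i^{-2}\le CA^6(q+q^2/N^2)$.
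\end{lemma}

\begin{lemma}\label{lem:dom}
In $\calE_s$, with probability $1-e^{-c\ell^2}$, we have $\Sigma\succeq\frac12D_d$ and $|(\Sigma^{-1}m)_i|\le C\ell/\sqrt{d_i}$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lb3}]
On the event of Lemma~\ref{lem:dom},
\[
\|\Sigma^{-1/2}\Delta\Sigma^{-1}m\|^2\le2s^2\sum_i\frac{(\Sigma^{-1}m)_i^2}{d_i}\le Cs^2\ell^2\sum_id_i^{-2}\le C\eps^4\ell^{32}\Big(q+\frac{q^2}{N^2}\Big)\le\frac C\ell.
\]
Likewise $\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|^2\le4s^2\sum_id_i^{-2}\le C/\ell$. Apply Lemma~\ref{lem:mid}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
If $\eps\ge N^{-1/4}$, then $\eps^{-4}\le\sqrt N/\eps^2\le N$ and Proposition~\ref{prop:lb1} suffices. Otherwise the minimum in the theorem is at most $2\min\{\eps^{-4},N/\eps^2,n\}+N^{3/4}/\eps$. Propositions~\ref{prop:lb3} and~\ref{prop:lb2} match these two terms.
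\end{proof}

\section{Conclusions}

We have determined how the label complexity of testing Gaussian LTFs depends on the dimension, the distance and the pool size, from polynomial pools to nearly exponential ones and again for very large pools. Some gaps remain. For $\eps<N^{-1/4}$ our bounds differ by powers of $\log(1/\eps)$, which we have not optimized. Our upper bounds assume a pool of at least $(n/\eps)^{C_0}$ points. Finally, we do not determine the complexity in the window $n/\ell^{C_0}<\ln u<C_0n\ell$. For $n\ge\eps^{-2}$, our theorems show that it falls from $\tilde\Theta(1/\eps^2)$ to $\tilde\Theta(1/\eps)$ across this window, and it would be interesting to know how.

\appendix

\section{Proofs for Testing LTFs}\label{app:ltf}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $X$ be a positive example. Jensen's inequality gives $\E H(X)\le\ln(1/p)+\ln\E_\gamma e^H$ for any $H$. Taking $H=\|x\|^2/4$ yields $\E\|X\|^2\le C(n+r)$. Hence $\E\|Z\|^2\le k\|\mu\|^2+\E\|X\|^2\le C(n+kr)$.

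\emph{Variance.} For a $1$-Lipschitz $F$, take $H=(F-\E_\gamma F)^2/4$. Gaussian concentration then gives $\Var\,F(X)\le Cr$. The variable $\Psi$ is $(2\rho/\sqrt k)$-Lipschitz in each $X_i$, so the Efron--Stein inequality gives $\Var\,\Psi\le Cr\rho^2$.

\emph{Mean.} For an LTF, $\Psi=(\rho\ip{w,Z}-t)/\sqrt{1-\rho^2}$. Its mean is $(\beta\lambda-t)/\sqrt{1-\rho^2}$, which proves the last claim.

In general, $\E\Phi(\Psi)=\E f(Y)$ with $Y=\rho Z+\sqrt{1-\rho^2}g$. We compare $Y$ with $\calN(\beta\mu,I)$. Let $F_1=f/p$ and $F_0=e^{\ip{\mu,x}-\|\mu\|^2/2}$ be the densities of $X$ and $\calN(\mu,I)$ with respect to $\gamma$. Both Hermite expansions begin with $1+\ip{\mu,x}$. Moreover,
\[
\|T_{1/\sqrt r}F_1\|_2\le\|F_1\|_{1+1/r}=p^{-1/(r+1)}\le e,\qquad\|T_{1/\sqrt r}F_0\|_2=e^{\|\mu\|^2/(2r)}\le C.
\]
So the densities $H_j=T_{\rho\sqrt r}F_j=T_{\rho r}T_{1/\sqrt r}F_j$ satisfy
\[
\big|\ip{H_i,H_j}-1-\rho^2r\|\mu\|^2\big|\le C\rho^4r^4\qquad(i,j\in\{0,1\}).
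\]
Since $k\rho^2r^2\le1$, each inner product is at most $1+C/k$. Therefore
\[
\|H_1^{\otimes k}-H_0^{\otimes k}\|_2^2=\ip{H_1,H_1}^k-2\ip{H_0,H_1}^k+\ip{H_0,H_0}^k\le Ck\rho^4r^4\le C\rho^2r^2.
\]
Passing from $k$ vectors to their normalized sum acts on densities as a conditional expectation, and so contracts $L^2$. Then $T_{1/\sqrt r}$ contracts $L^2$ into $L^{r+1}$. These two steps turn $H_1^{\otimes k}$ and $H_0^{\otimes k}$ into the densities of $Y$ and $\calN(\beta\mu,I)$. Put $y_0=\beta\|\mu\|-t$. By H\"older's inequality and~\eqref{eq:np},
\[
\E\Phi(\Psi)\le\E f(\beta\mu+g)+C\rho r\,p^{r/(r+1)}\le\Phi(y_0)(1+C\rho r).
\]
On the other hand $(\ln\Phi)''\ge-1$, so
\[
\ln\E\Phi(\Psi)\ge\E\ln\Phi(\Psi)\ge\ln\Phi(\E\Psi)-\tfrac12\Var\,\Psi.
\]
Thus $\ln\Phi(\E\Psi)\le\ln\Phi(y_0)+C\rho r$. We have $y_0\le1$ and $\rho r\le K^{-1/2}$, and $(\ln\Phi)'\ge c$ on $(-\infty,2]$. It follows that $\E\Psi\le y_0+C\rho r$.
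\end{proof}

\section{Proofs for Testing with Very Large Pools}\label{app:large}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
Let $F(x,x')$ be the probability that the check of Step 1 fails on the pair $(ax+by,\,ax'+by')$, where $y,y'\sim\gamma$. Then $F$ is $T_a$ applied to a $[0,1]$-valued function on $\R^{2n}$. It is $2a$-Lipschitz and has mean at most $10^{-3}$. Call $(x,x')$ \emph{good} if $F(x,x')\le0.01$. By Gaussian concentration, the other pairs have measure at most $\zeta=e^{-c\ell^2}$. With probability $1-\sqrt\zeta$ over $x_0$, the pair $(x,x_0)$ is good for all $x$ outside a set of measure $\sqrt\zeta$. Fix such an $x_0$.

Let $\psi(x)$ be the lower median of $\Delta_x$, so that $|\psi|\le2B\ell$. Suppose $(x,x_0)$ is good. The pairs $(ax+by,\,ax_0+by')$ and $(ax+by',\,ax_0+by)$ have the same midpoint. Run the check on both, using a single evaluation of $\sigma$ at the midpoint. Subtracting shows that two independent copies of $\Delta_x$ are within $8\ell\delta$ with probability at least $0.98$. Hence
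\begin{equation}\label{eq:median}
\Pr[|\Delta_x-\psi(x)|\le16\ell\delta]\ge0.98.
\end{equation}

Now suppose that $(x,x_0)$, $(x',x_0)$ and $(x,x')$ are all good. With probability at least $0.95$, the number $\psi(x)+\psi(x')$ is within $36\ell\delta$ of
\[
\frac1a\Big(2\sigma\Big(\frac{a(x+x')+b(y+y')}2\Big)-\sigma(ax_0+by)-\sigma(ax_0+by')\Big).
\]
The law of this variable depends only on $x+x'$. Let $H(x+x')$ be its lower median. Then
\[
\E\big(\psi(x)+\psi(x')-H(x+x')\big)^2\le(36\ell\delta)^2+3\sqrt\zeta\,(8B\ell)^2\le C\ell^2\delta^2.
\]
Among functions of $x+x'$, the left side is minimized by the conditional expectation $2T_{1/\sqrt2}\psi((x+x')/\sqrt2)$. In terms of the Hermite parts $\psi_j$, the minimum equals
\[
\sum_{j\ge1}(2-2^{2-j})\|\psi_j\|_2^2\ \ge\ \sum_{j\ge2}\|\psi_j\|_2^2.
\]
So the affine function $A=\psi_0+\psi_1$ has $\|\psi-A\|_2\le C\ell\eps^4$. Chebyshev's inequality and~\eqref{eq:median} finish the proof.
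\end{proof}

\section{Proofs for the Lower Bounds}\label{app:lower}

We use the notation of Section~\ref{sec:beyond}, and write $P_H$ for the principal submatrix of $P$ on a set $H$.

\subsection{Proof of Lemma~\ref{lem:weights}}

Put $W=\sum_i1/d_i$ and $R=80(A+1)$. For $0<y\le1/R$, let $H_y=\{i:d_i\le y\}$. We claim that
\begin{equation}\label{eq:levels}
|H_y|\le CA^2\,yW/N.
\end{equation}
Let $J=\{i:d_i\le Ry\}$, so that $H_y\subseteq J$ and $|J|\le RyW$. By Lemma~\ref{lem:pool}(b), on a subspace of vectors $b\in\R^q$ of codimension at most $64RyW/N$,
\[
\sum_{i\in J}b_i^2\le4\Big\|\sum_{i\in J}b_i\bar x_i\Big\|^2.
\]
Next consider
\[
M=\sum_{i\notin J}\frac{\bar x_i\bar x_i^T}{d_i}=\int_0^{1/(Ry)}\sum_{i\in S_\lambda}\bar x_i\bar x_i^T\,d\lambda,\qquad S_\lambda=\{i\notin J:1/d_i>\lambda\}.
\]
By Lemma~\ref{lem:pool}(b), the integrand is at most $4I$ plus a positive semidefinite matrix of trace at most $29|S_\lambda|/N$. So $M\preceq\frac4{Ry}I+E$, where $E\succeq0$ has trace at most $29W/N$. Hence $M$ has at most $29RyW/N$ eigenvalues above $5/(Ry)$. On a subspace of at most that codimension,
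\[
\Big\|\sum_{i\notin J}b_i\bar x_i\Big\|^2\le\frac5{Ry}\sum_id_ib_i^2.
\]
On the intersection of the two subspaces, the triangle inequality gives
\[
\sum_{i\in H_y}d_ib_i^2\le y\sum_{i\in J}b_i^2\le8y\Big\|\sum_ib_i\bar x_i\Big\|^2+\frac{40}R\sum_id_ib_i^2\le\frac{40}R\,b^T(V+D_d)b.
\]
By the min-max principle, at most $93RyW/N$ eigenvalues of $P_{H_y}$ exceed $40/R$. None exceeds $1$. Taking the trace,
\[
\frac{|H_y|}{A+1}\le\frac{|H_y|}{2(A+1)}+\frac{93RyW}N,
\]
which proves~\eqref{eq:levels}.

Now let $y$ range over the values $2^{-j}/R$, $j\ge0$. Since $d_i\ge s/A\ge\eps^4$, only $O(\ell)$ of the sets $H_y$ are nonempty. Thus
\[
W\le qR+\sum_y2|H_y|/y\le qR+C\ell A^2W/N.
\]
As $N\ge\ell^{C_0}$, this gives $W\le2qR$. Then~\eqref{eq:levels} reads $|H_y|\le Uy$ with $U=CA^3q/N$. In particular, $H_y$ is empty for $y<1/U$. Therefore
\[
\sum_id_i^{-2}\le qR^2+\sum_{y\ge1/U}4|H_y|/y^2\le qR^2+8U^2,
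\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:dom}}

We work in $\calE_s$. Let $d^{(j)}$ and $P^{(j)}$ be defined from the first $j$ queries. An extra observation can only reduce a conditional variance. So the restriction $d'$ of $d^{(j+1)}$ to the first $j$ coordinates satisfies $d'\le v(d')/A$, and hence $d'\le d^{(j)}$. The sets $B_j=\{i\le j:\tau_i<d_i^{(j)}\}$ therefore obey
\begin{equation}\label{eq:nested}
B_{j+1}\subseteq B_j\cup\{j+1\}.
\end{equation}

Let $\calG_j$ be the event $\|P^{(j)}_{B_j}\|\le1/2$. It says that $\sum_{i\in B_j}d_ib_i^2\le\frac12b^T(V+D_d)b$ for all $b$. Here and below, unmarked quantities refer to the first $j$ queries. Since $\tau_i\ge d_i$ outside $B_j$, on $\calG_j$ we have
\begin{equation}\label{eq:good}
V+D_\tau\succeq\tfrac12(V+D_d)\qquad\text{and}\qquad v_i(\tau)\ge Ad_i/3\ \text{ for all }i.
\end{equation}
For the second inequality, note that the first still holds with $\tau_i$ replaced by $d_i$, and use~\eqref{eq:cavity}. We will bound $\Pr[\calG_j\setminus\calG_{j+1}]$.

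\myparagraph{Step 1: leaving out one record.}
Let $y=(y_1,\dots,y_j)$ be the first $j$ answers. They determine the first $j+1$ queries. Given $y$, the scores and measurements are distributed as if the first $j$ points had been fixed in advance and the answers then conditioned to equal $y$.

In that nonadaptive experiment, given the records $o_{-i}$ of all queries other than $i$, the score $z_i$ has law $\calN(\hat z_i,v_i)$ with $v_i=v_i(\tau)$. Let $\nu_i$ be the resulting law of $z_i$ and its measurement, and let $\pi_i$ be the $\nu_i$-probability of the answer $y_i$. In the real run, given $(y,o_{-i})$, the $i$th score and measurement have law $\nu_i$ conditioned on that answer.

Call $i$ \emph{atypical} if $\pi_i<\zeta$. Consider a run in which the $i$th query is answered by a fair coin. The density of $(y,o_{-i})$ in the real run is $2\pi_i$ times its density in this run. Hence
\begin{equation}\label{eq:atyp}
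\Pr[i\text{ is atypical}]\le2\zeta.
\end{equation}

\myparagraph{Step 2: one index is unlikely to be in $B_j$.}
Suppose $i$ is typical and $v_i\ge Ad_i/3$. By symmetry let $y_i=1$, and put $b=\hat z_i/\sqrt{v_i}$. Then $|\pi_i-\Phi(b)|\le\zeta^3$, so $\pi_i\ge\Phi(b)/2$ and $b\ge-\ell$. By~\eqref{eq:clean} and $\eps^4\le d_i<1$, a clean measurement with $\tau_i<d_i$ has $|z_i|/\sqrt{v_i}\le\alpha:=C\ell/\sqrt A$. Since $(\ln\Phi)'\le C\ell$ on $[-\ell-1,\infty)$,
\[
\Pr[i\in B_j\mid y,o_{-i}]\le\frac{\Phi(b+\alpha)-\Phi(b-\alpha)+\zeta^3}{\pi_i}\le C\ell\alpha+\zeta^2\le0.01.
\]

Now condition also on $\calG_j$. The variance $v_i$ depends only on $(y,o_{-i})$, so $v_i\ge Ad_i/3$ by~\eqref{eq:good}. Given $(y,o_{-i})$, the event $\calG_j$ either places no restriction on the $i$th record or forces $i\notin B_j$. Thus
\[
\Pr[i\in B_j\mid y,o_{-i},\calG_j]\le0.01+\one[i\text{ is atypical}].
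\]

\myparagraph{Step 3: $B_j$ lies in a sparse random set.}
Given $y$ and $\calG_j$, reveal the indicators of $i\in B_j$ in order. The earlier indicators are functions of $(y,o_{-i})$. So the conditional probability that $i\in B_j$ is at most $0.01$ plus the conditional probability that $i$ is atypical. By Markov's inequality, all these probabilities are at most $0.02$, except with probability
\[
100\sum_{i\le j}\Pr[i\text{ is atypical}\mid y,\calG_j].
\]
Generate the indicators from independent uniform variables. Outside the exceptional event we obtain $B_j\subseteq B^*$, where $B^*$ contains each $i\le j$ independently with probability $0.02$.

\myparagraph{Step 4: the next query.}
The matrix $P'=P^{(j+1)}$ is determined by $y$. The norm of $P'_{B^*}$ equals that of $\sum_{i\in B^*}P'^{1/2}e_ie_i^TP'^{1/2}$. We use the matrix Chernoff bound~\cite{Tropp}: if independent positive semidefinite matrices of order at most $q$ have norm at most $R$, and their sum has mean of norm at most $\mu$, then the sum has norm at least $x\ge e\mu$ with probability at most $q(e\mu/x)^{x/R}$.

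With $R=1/(A+1)$, $\mu=0.02$ and $x=1/4$, this gives $\|P'_{B^*}\|\le1/4$ except with probability $qe^{-A/4}$. If also $B_j\subseteq B^*$, then~\eqref{eq:nested} gives $\|P'_{B_{j+1}}\|\le1/4+1/(A+1)\le1/2$. Averaging over $y$ and using~\eqref{eq:atyp},
\[
\Pr[\calG_j\setminus\calG_{j+1}]\le200q\zeta+qe^{-A/4}.
\]
The event $\calG_0$ always holds and $q\le\eps^{-4}$, so $\calG_q$ has probability $1-e^{-c\ell^2}$. On this event, \eqref{eq:good} gives $\Sigma\succeq\frac12D_d$.

\myparagraph{Step 5: the residuals.}
Take $j=q$. The Gaussian regression formula gives
\[
(\Sigma^{-1}m)_i=\frac{m_i-\hat z_i}{v_i+\tau_i}.
\]
Under $\nu_i$, the measurement is clean and $|z_i-\hat z_i|\le\ell\sqrt{v_i}$, except with probability $2\zeta^3$. By Step 1, the same holds in the real run except with probability $2\zeta^2+2\zeta$. Then~\eqref{eq:clean} and $v_i\ge s$ give $|m_i-\hat z_i|\le C\ell\sqrt{v_i+\tau_i}$. On $\calG_q$ we have $v_i\ge d_i$, so $|(\Sigma^{-1}m)_i|\le C\ell/\sqrt{d_i}$. A union bound over $i$ completes the proof.\qed

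\end{document}
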